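# Michel parameters with exact neutrino masses: when Dirac and Majorana neutrinos can be told apart

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of a polarized muon or tau into a polarized charged lepton and two unobserved neutrinos, for the general dimension-six four-lepton interaction and without expanding in any mass. The distribution has 17 linearly independent parameters when one neutrino is heavy, and 23 when two different heavy neutrinos are emitted. We prove that, given at least two massless flavours, every Dirac signal with one heavy neutrino in the final state is reproduced exactly by Majorana neutrinos, and conversely. This extends the massless theorem of Langacker and London to any heavy mass, holds to all orders in QED, and covers radiative decays. The two hypotheses can differ only through heavy-pair production. For one heavy species we give a necessary and sufficient test. We also derive an inequality on the unpolarized energy spectrum that every Majorana interaction obeys and a $V-A$ Dirac pair violates.

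## 1 Introduction

Neutrino masses require physics beyond the Standard Model, and it is not known whether they are of Dirac or Majorana type. Many mass models contain sterile states light enough to be emitted in muon or tau decay. Such a state would often leave the detector unseen, so its properties would have to be read from the charged lepton.

For massless neutrinos the charged-lepton distribution is described by the Michel parameters [1, 2]. Langacker and London [3] showed that it cannot test lepton-number conservation when the neutrinos are massless and unobserved. Masses evade their argument. Their effects were studied by Shrock [4, 5], including for arbitrary Lorentz structure, and by Doi, Kotani and Takasugi [6] for $V\pm A$ currents.

Márquez, López Castro and Roig [7] expressed the fully polarized distribution through generalized Michel parameters, keeping neutrino masses in the matrix element but not in the phase space. They singled out tau decay into one light neutrino and one of mass $10^2$–$10^3$ MeV. In a benchmark they found Dirac and Majorana distortions of opposite sign, and they proposed radiative decays as a further probe. Later work has treated neutrino–electron scattering [8], invisible pairs of equal mass [9], and massless particles that imitate neutrinos [10].

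In this work we remove the phase-space approximation of ref. [7]. We then ask when a Dirac distribution differs from *every* Majorana distribution, which is the relevant question when the couplings are unknown. To our knowledge this has not been settled for massive neutrinos. We answer it completely for the spectrum emphasized in ref. [7], with three light neutrinos and one heavy neutrino.

Section 2 fixes the notation and section 3 derives the exact distribution. Section 4.1 counts its parameters and proves the equivalence, and section 4.2 gives the tests. We conclude in section 5. The appendices contain the charged-lepton spin sums and the Fierz transformation to the couplings of ref. [7].

## 2 Lorentz Structure of the Interaction

Consider $\ell^-\to\ell'^-+\text{two neutrinos}$, with $M=m_\ell$ and $m=m_{\ell'}$. In terms of mass eigenstates $N_j$, the general derivative-free Hamiltonian is

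$$
\begin{aligned}
\mathcal H=\frac{4G}{\sqrt2}\sum_{j,k}\sum_{\omega,b}\Big[&V^{jk}_{\omega b}(\bar\ell'\gamma^\mu P_\omega\ell)(\bar N_k\gamma_\mu P_bN_j)+S^{jk}_{\omega b}(\bar\ell'P_\omega\ell)(\bar N_kP_bN_j)\\
&+\tfrac14T^{jk}_{\omega b}(\bar\ell'\sigma^{\mu\nu}P_\omega\ell)(\bar N_k\sigma_{\mu\nu}P_bN_j)\Big]+\text{h.c.}
\end{aligned}\tag{2.1}
$$

Chiralities take the values $L=-1$ and $R=+1$. For each $(j,k)$, the triple $\mathcal C^{jk}=(V,S,T)$ consists of $2\times2$ matrices with $T$ diagonal, giving ten complex couplings. We impose no flavour structure or normalization on them. The Hamiltonian of ref. [7] is a special case (appendix B).

The spectrum has $n_0$ light states, treated as massless, and finitely many heavy states with distinct masses. We work to first order in $G$ in the amplitude, and at tree level unless stated otherwise.

Let $E$ be the daughter energy in the parent rest frame and $s$ the squared mass of the neutrino pair. Define

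$$
w=\frac{M^2+m^2}{2M},\quad x=\frac Ew,\quad x_0=\frac mw,\quad \bar x=\sqrt{x^2-x_0^2},\quad s=2Mw(1-x).\tag{2.2}
$$

Take $\hat z$ along the daughter momentum and let the parent polarization be $\mathcal P(\sin\theta,0,\cos\theta)$. For daughter spin along $\hat\zeta$, in the conventions of ref. [7],

$$
\begin{aligned}
\frac{d\Gamma}{dx\,d\cos\theta}=\frac{Mw^4G^2}{4\pi^3}\,\bar x\,\Big\{&F_{IS}-\mathcal P\cos\theta\,F_{AS}+\zeta_z(-F_{IP}+\mathcal P\cos\theta\,F_{AP})\\
&+\mathcal P\sin\theta\,(\zeta_xF_{T_1}+\zeta_yF_{T_2})\Big\}.
\end{aligned}\tag{2.3}
$$

For a $2\times2$ matrix $K$, write $d_\pm(K)=K_{LL}\pm K_{RR}$ and $o_\pm(K)=K_{LR}\pm K_{RL}$. Let $\Omega$ be the matrix that exchanges $L$ and $R$. For $A=V,S,T$ we set

$$
n^A_\pm=d_\pm(AA^\dagger),\quad z^A=(AA^\dagger)_{RL},\quad r^A_\pm=d_\pm(A\Omega A^\dagger),\quad y^A=(A\Omega A^\dagger)_{RL}.\tag{2.4}
$$

Since $z^T=0$, the $n$'s and $z$'s amount to ten real numbers. They are equivalent to the normalization $I$ and the nine usual Michel parameters. For example,

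$$
I=n^V_++\tfrac14n^S_++\tfrac34n^T_+,\qquad I\rho=\tfrac34(n^V_++n^T_+),\qquad I\eta=\operatorname{Re}(\tfrac12z^S-z^V).
$$

## 3 Lepton Decays with Exact Neutrino Masses

### 3.1 The Decay Rate for Dirac Neutrinos

Each final state $\bar N_jN_k$ has its own triple $\mathcal C^{jk}$, and the rates add. As is customary in semileptonic decays [11], we work in the rest frame of the pair. There $N_k$ has momentum $\mathbf k$ and spinor $U$, while $\bar N_j$ has momentum $-\mathbf k$ and spinor $v$. The kinematics is

$$
E_{j,k}=\frac{s\pm(m_j^2-m_k^2)}{2\sqrt s},\qquad
\beta\equiv\frac{2|\mathbf k|}{\sqrt s}=\frac{\sqrt{[s-(m_j+m_k)^2][s-(m_j-m_k)^2]}}{s}.\tag{3.1}
$$

Let $u$ and $u'$ be the spinors of $\ell$ and $\ell'$. From the two-component chiral parts we form

$$
L_{\epsilon\omega}=u'^\dagger_\epsilon u_\omega,\quad \mathbf L_{\epsilon\omega}=-\epsilon\,u'^\dagger_\epsilon\boldsymbol\sigma u_\omega,\qquad
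J_{ab}=U_a^\dagger v_b,\quad \mathbf J_{ab}=b\,U_a^\dagger\boldsymbol\sigma v_b .
$$

In the chiral representation, $\gamma^\mu P_\omega\otimes\gamma_\mu P_b$ reduces to $1\otimes1-\omega b\,\boldsymbol\sigma\otimes\boldsymbol\sigma$, and $\frac14\sigma^{\mu\nu}P_\omega\otimes\sigma_{\mu\nu}P_\omega$ reduces to $\boldsymbol\sigma\otimes\boldsymbol\sigma$. The amplitude is therefore $(4G/\sqrt2)\mathcal A$, with

$$
\mathcal A=\sum_{\omega,b}\Big[V_{\omega b}\big(L_{\omega\omega}J_{bb}+\mathbf L_{\omega\omega}\cdot\mathbf J_{bb}\big)+S_{\omega b}L_{-\omega,\omega}J_{-b,b}+T_{\omega b}\mathbf L_{-\omega,\omega}\cdot\mathbf J_{-b,b}\Big].\tag{3.2}
$$

Let $\langle\cdots\rangle$ denote the sum over neutrino spins and the average over the direction of $\mathbf k$. The spin sums are

$$
\sum U_aU_a^\dagger=E_k+a\,\mathbf k\cdot\boldsymbol\sigma,\quad \sum U_aU_{-a}^\dagger=m_k,\quad
\sum v_bv_b^\dagger=E_j-b\,\mathbf k\cdot\boldsymbol\sigma,\quad \sum v_bv_{-b}^\dagger=-m_j .
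$$

Rotational invariance gives $\langle J\,\mathbf J^*\rangle=0$ and $\langle J^iJ^{l*}\rangle\propto\delta^{il}$. Using $\sum_i\sigma^i\sigma^l\sigma^i=-\sigma^l$, the remaining traces are:

| | $\frac12\langle J_{ab}J^*_{a'b'}\rangle$ | $\frac16\langle\mathbf J_{ab}\cdot\mathbf J^*_{a'b'}\rangle$ |
|---|---|---|
| $a'=a,\ b'=b$ | $E_jE_k-ab\,\mathbf k^2$ | $E_jE_k+\frac13ab\,\mathbf k^2$ |
| $a'=-a,\ b'=b$ | $m_kE_j$ | $m_kE_j$ |
| $a'=a,\ b'=-b$ | $-m_jE_k$ | $m_jE_k$ |
| $a'=-a,\ b'=-b$ | $-m_jm_k$ | $m_jm_k$ |

We introduce three kinematic functions,

$$
\begin{aligned}
\phi_V&=E_jE_k+\tfrac13\mathbf k^2=\tfrac16\big[2s-m_j^2-m_k^2-(m_j^2-m_k^2)^2/s\big],\\
\phi_S&=E_jE_k+\mathbf k^2=\tfrac12\big[s-m_j^2-m_k^2\big],\\
\phi_T&=E_jE_k-\tfrac13\mathbf k^2=\tfrac16\big[s+m_j^2+m_k^2-2(m_j^2-m_k^2)^2/s\big],
\end{aligned}\tag{3.3}
$$

and two interference matrices,

$$
K_0=\tilde m_kVS^\dagger-\tilde m_jV\Omega S^\dagger,\qquad K_1=\tilde m_kVT^\dagger+\tilde m_jV\Omega T^\dagger.\tag{3.4}
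$$

Here $\tilde m_k=m_k[1+(m_j^2-m_k^2)/s]$, and $\tilde m_j$ follows from $j\leftrightarrow k$.

Order the four pairs $\alpha=(\epsilon,\omega)$ so that the two with $\epsilon=\omega$ come first. Then

$$
\langle|\mathcal A|^2\rangle=\sum_{\alpha,\alpha'}\big[W^0_{\alpha\alpha'}L_\alpha L^*_{\alpha'}+W^1_{\alpha\alpha'}\mathbf L_\alpha\cdot\mathbf L^*_{\alpha'}\big],\tag{3.5}
$$

where

$$
\begin{aligned}
W^0&=\begin{pmatrix}2(2\phi_T-\phi_V)VV^\dagger-2m_jm_kV\Omega V^\dagger&\sqrt s\,K_0\\ \sqrt s\,K_0^\dagger&2\phi_SSS^\dagger-2m_jm_kS\Omega S^\dagger\end{pmatrix},\\
W^1&=\begin{pmatrix}2\phi_VVV^\dagger+2m_jm_kV\Omega V^\dagger&\sqrt s\,K_1\\ \sqrt s\,K_1^\dagger&2\phi_TTT^\dagger+2m_jm_kT\Omega T^\dagger\end{pmatrix}.
\end{aligned}\tag{3.6}
$$

The phase space of the pair is $\beta/8\pi$. Hence, for $s>(m_j+m_k)^2$,

$$
\frac{d\Gamma}{dx\,d\cos\theta}=\frac{G^2w^2\bar x\,\beta}{16\pi^3M}\,\langle|\mathcal A|^2\rangle .\tag{3.7}
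$$

### 3.2 The Decay Rate for Majorana Neutrinos

Charge conjugation acts on the Dirac matrices as $P_b\to P_b$, $\gamma^\mu P_b\to-\gamma^\mu P_{-b}$ and $\sigma^{\mu\nu}P_b\to-\sigma^{\mu\nu}P_b$. Interchanging the roles of the two neutrino spinors thus replaces $\mathcal C=(V,S,T)$, up to an overall sign, by

$$
\mathcal C^\flat=(-V\Omega,\ S,\ -T).
$$

For Majorana fields the terms $(j,k)$ and $(k,j)$ create the same state, and the overall sign is cancelled by Fermi statistics. The rate is then given by eqs. (3.5)–(3.7) with

$$
\hat{\mathcal C}^{jk}=\mathcal C^{jk}+(\mathcal C^{kj})^\flat\quad(j<k),\qquad
\hat{\mathcal C}^{jj}=\frac{\mathcal C^{jj}+(\mathcal C^{jj})^\flat}{\sqrt2}.\tag{3.8}
$$

The factor $1/\sqrt2$ accounts for identical particles. The two hypotheses therefore differ only as follows:

| | Dirac | Majorana |
|---|---|---|
| pair $j\ne k$ | two final states, arbitrary triples | one final state, arbitrary triple |
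| pair $j=k$ | one final state, arbitrary triple | one final state, with $V\Omega=-V$ and $T=0$ |

### 3.3 Final Distribution

We call an unordered pair of masses a *channel*. Using $\flat$, we let $U$ carry the same mass in all final states of a channel. From now on every coupling bilinear, including $W^0$ and $W^1$, is summed over those states. Define

$$
X=\frac{x-x_0^2}{1-x},\qquad Y=\frac{\bar x\sqrt{1-x_0^2}}{1-x}.
$$

Inserting the charged-lepton spinors in eq. (3.5), as done in appendix A, gives the distribution.

• **Result 1.** For Dirac or Majorana neutrinos, a channel contributes $F_a=\beta\,\Phi_a/(4Mw)$ to eq. (2.3) when $s>(m_j+m_k)^2$, and zero otherwise. The six functions are

$$
\begin{aligned}
\Phi_{IS}={}&2X\phi_T(n^V_++n^T_+)+x(2\phi_Vn^V_++\phi_Sn^S_++\phi_Tn^T_+)\\
&+2x_0\phi_S\operatorname{Re}(z^S-2z^V)+c_1x+c_2x_0,\\
\Phi_{AP}={}&2X\phi_T(n^V_+-n^T_+)+x(-2\phi_Vn^V_++\phi_Sn^S_++\phi_Tn^T_+)\\
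&+2x_0\operatorname{Re}(\phi_Sz^S+2\phi_Tz^V)+c_3x+c_4x_0,\\
\Phi_{T_1}={}&4X\phi_T\operatorname{Re}z^V+2x\phi_S\operatorname{Re}z^S\\
&+x_0\big[2(\phi_T-\phi_V)n^V_++\phi_Sn^S_+-\phi_Tn^T_+\big]+c_4x+c_3x_0,\\
\Phi_{AS}={}&2Y\phi_T(n^V_-+n^T_-)-\bar x(2\phi_Vn^V_-+\phi_Sn^S_-+\phi_Tn^T_-)+c_5\bar x,\\
\Phi_{IP}={}&2Y\phi_T(n^V_--n^T_-)+\bar x(2\phi_Vn^V_--\phi_Sn^S_--\phi_Tn^T_-)+c_6\bar x,\\
\Phi_{T_2}={}&-4Y\phi_T\operatorname{Im}z^V+2\bar x\phi_S\operatorname{Im}z^S+c_7\bar x,
\end{aligned}\tag{3.9}
$$

with

$$
\begin{aligned}
c_1&=\operatorname{Re}\big[M\,o_+(K_0+3K_1)-m\,d_+(K_0-3K_1)\big]+m_jm_k(2r^V_+-r^S_+),\\
c_2&=\operatorname{Re}\big[M\,d_+(K_0-3K_1)-m\,o_+(K_0+3K_1)-2m_jm_k(4y^V+y^S+3y^T)\big],\\
c_3&=\operatorname{Re}\big[M\,o_+(K_0-K_1)-m\,d_+(K_0+K_1)\big]-m_jm_k(2r^V_++r^S_+),\\
c_4&=\operatorname{Re}\big[M\,d_+(K_0+K_1)-m\,o_+(K_0-K_1)-2m_jm_k(y^S-y^T)\big],\\
c_5&=\operatorname{Re}\big[M\,o_-(K_0-K_1)+m\,d_-(K_0-3K_1)\big]+m_jm_k(r^S_--2r^V_-),\\
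c_6&=\operatorname{Re}\big[M\,o_-(K_0+3K_1)+m\,d_-(K_0+K_1)\big]+m_jm_k(r^S_-+2r^V_-),\\
c_7&=\operatorname{Im}\big[M\,d_-(K_0+K_1)+m\,o_-(K_0-K_1)-2m_jm_k(y^S-y^T)\big].
\end{aligned}\tag{3.10}
$$

The approximation of ref. [7] consists of the replacements $\beta\to1$, $(\phi_V,\phi_S,\phi_T)\to(s/3,s/2,s/6)$ and $\tilde m_{j,k}\to m_{j,k}$.

We note two checks. For massless neutrinos and $V_{LL}=1$, eq. (3.9) gives the standard $F_{IS}=(3x-2x^2-x_0^2)/6$. Also, the coefficient of $\tilde m_j$ in $o_+(K_0+3K_1)$ is

$$
V_{LL}(3T_{RR}-S_{RR})^*-V_{LR}S_{RL}^*+(L\leftrightarrow R).
$$

With eqs. (3.8) and (B.1), this is the parameter $(\kappa_L^+)_{jk}$ of ref. [7], including its Majorana term.

## 4 Dirac vs Majorana Neutrinos

### 4.1 Common Features

**Measurable parameters.** We first show that one channel cannot imitate another. The functions $\Phi_{IS}$, $\Phi_{AP}$, $\Phi_{T_1}$, $\Phi_{AS}/\bar x$, $\Phi_{IP}/\bar x$ and $\Phi_{T_2}/\bar x$ are Laurent polynomials in $s$.

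Suppose two models have the same total distribution but differ in some open channel. Let $s_*$ be the lowest threshold among such channels. Just above $s_*$, eq. (3.1) gives, for each of the six functions,

$$
\sum_i\sqrt{s-t_i}\;\rho_i(s)=0 .
$$

The sum runs over channels with threshold $s_*$. The $\rho_i$ are the differences of the Laurent polynomials, and the numbers $t_i=(m_j-m_k)^2$ are distinct. Analytic continuation around $t_i$ reverses the sign of the $i$-th term alone. Every $\rho_i$ therefore vanishes, which is a contradiction.

Now fix a channel with at least one heavy neutrino, and take $m>0$. The $c_i(s)$ lie in the real space $\mathcal E$ spanned by $\tilde m_j$ and $\tilde m_k$. A basis of $\mathcal E$ is $\{1-m_N^2/s\}$ for masses $(0,m_N)$, $\{1\}$ for equal masses, and $\{1,1/s\}$ for different nonzero masses.

To find all linear dependences, set the six functions (3.9) to zero.

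1. The terms containing $X\phi_T$ and $Y\phi_T$ are more singular at $s=0$ than all others. Their pole is double if $m_j\ne m_k$ and simple otherwise. Hence $n^V_\pm=n^T_\pm=z^V=0$.
2. The leading behaviour at large $s$ then gives $n^S_\pm=z^S=0$.
3. What remains is $c_5=c_6=c_7=0$, $(c_3\pm c_4)(x\pm x_0)=0$ and $c_1x+c_2x_0=0$. The last equation has only the zero solution if $\dim\mathcal E=1$. If $\dim\mathcal E=2$, its solutions are the multiples of $(c_1,c_2)=(x_0,-x)/(1-x)$.

Unrestricted couplings impose no further linear relation. The ten $n$'s and $z$'s are independent forms with no $V$–$S$ or $V$–$T$ products. The entries of $VS^\dagger$, $V\Omega S^\dagger$, $VT^\dagger$ and $V\Omega T^\dagger$ consist of disjoint sets of such products. Finally, the map $(K_0,K_1)\mapsto(c_1,\dots,c_7)$ is onto, because $M>m$.

• **Result 2.** The total distribution determines the contribution of each open channel. For $m>0$ and unrestricted triples, these contributions span a real vector space of the following dimension, the first entry being the classical one:

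| masses | $(0,0)$ | $(0,m_N)$ | $(m_N,m_N)$ | different and nonzero |
|---|---|---|---|---|
| dimension | 10 | 17 | 17 | 23 |

In particular, the terms proportional to $m_jm_k$ add no shape beyond those of the linear terms. They cannot be fitted as separate free parameters.

**Equivalence of the two hypotheses.** Every Majorana model has a Dirac counterpart with the same $W^{0,1}$: take the Dirac triples equal to $\hat{\mathcal C}^{jk}$ for $j\le k$ and zero otherwise. The converse is less obvious, since Dirac neutrinos have more final states adding incoherently. We now prove it, for $n_0\ge2$, in all channels with at most one heavy neutrino.

In the channel $(0,0)$, the matrices $W^{0,1}$ depend only on the sums $VV^\dagger$, $SS^\dagger$ and $TT^\dagger$. These are positive semidefinite, and the last is diagonal. Their square roots form an admissible triple, which we assign to the Majorana pair $N_1N_2$.

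In a channel $(0,m_N)$, let $N_k$ be the heavy state, so that $m_j=\tilde m_j=0$. Eq. (3.6) then depends only on

$$
VV^\dagger,\quad SS^\dagger,\quad TT^\dagger,\quad VS^\dagger,\quad VT^\dagger .\tag{4.1}
$$

Concatenate row $\omega$ of $V$ over the $2n_0$ Dirac final states to form a vector $\mathbf V_\omega\in\mathbb C^{4n_0}$. Define $\mathbf S_\omega$ and $\mathbf T_\omega$ in the same way. The entries of (4.1) are scalar products of these six vectors, and $\mathbf T_L\perp\mathbf T_R$.

No product of an $\mathbf S$ with a $\mathbf T$ appears, because these couplings create the pair with different angular momenta. This lets us place the six vectors in four dimensions.

Let $\mathcal V=\operatorname{span}(\mathbf V_L,\mathbf V_R)$, and split $\mathbf S_\omega$ and $\mathbf T_\omega$ into parts parallel and orthogonal to $\mathcal V$. The spaces $\mathcal V$, $\operatorname{span}(\mathbf S_L^\perp,\mathbf S_R^\perp)$ and $\operatorname{span}(\mathbf T_L^\perp,\mathbf T_R^\perp)$ each have dimension at most two. Choose isometries $\iota$, $\iota_S$ and $\iota_T$ from them into $\mathbb C^2$, and define

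$$
\mathbf V'_\omega=(\iota\mathbf V_\omega,\,0),\qquad
\mathbf S'_\omega=(\iota\mathbf S^\parallel_\omega,\,\iota_S\mathbf S^\perp_\omega),\qquad
\mathbf T'_\omega=(\iota\mathbf T^\parallel_\omega,\,\iota_T\mathbf T^\perp_\omega).\tag{4.2}
$$

These vectors of $\mathbb C^4$ reproduce every scalar product in (4.1).

Label the coordinates of $\mathbb C^4$ by $(j,b)$, with $j=1,2$ and $b=L,R$. Since $\mathbf T'_L\perp\mathbf T'_R$, a common unitary rotation puts $\mathbf T'_\omega$ along the axis $(1,\omega)$. For each $j$ the components then form a triple with diagonal $T$. By section 3.2, these two triples can be assigned to the Majorana states $N_1N_k$ and $N_2N_k$, with all other couplings of the channel set to zero. Different channels involve different couplings, so the construction applies to all of them at once.

The construction preserves $W^0$ and $W^1$ for every $s$, which is more than the three-body decay requires. Photons do not couple to the neutrinos. For any visible final state, eq. (3.5) therefore remains valid, with $L$ and $\mathbf L$ replaced by the full QED matrix elements of the charged-lepton currents. The same factorization was used for massless scalars in ref. [10].

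• **Result 3.** Let $n_0\ge2$. In channels with at most one heavy neutrino, every Dirac model is reproduced exactly by a Majorana model with the same masses, and conversely. The agreement covers all visible momenta and polarizations, to all orders in QED, including radiative and five-body decays.

The condition $n_0\ge2$ cannot be dropped when $m>0$. For $n_0=1$, give the two Dirac final states the triples

$$
(\operatorname{diag}(1,0),\,0,\,\mathbb 1),\qquad(\operatorname{diag}(0,1),\,0,\,0).
$$

By the proof of Result 2, a single Majorana triple with the same distribution has the same $n$'s, $z$'s and $c_i$. It thus has $S=0$ and unitary $VT^\dagger$. The coefficients $c_1,\dots,c_6$ fix the entrywise real part of $VT^\dagger$ to be $\operatorname{diag}(1,0)$. Unitarity then forces $VT^\dagger=\operatorname{diag}(1,\pm i)$. This gives $c_7\neq0$, whereas the Dirac model has $c_7=0$.

Result 3 concerns the unrestricted Hamiltonian (2.1) and unobserved neutrinos. A flavour model, or data in which the neutrinos are detected, may exclude one of the two partners. The opposite signs found in ref. [7] are a comparison at fixed couplings. The change $(S,T)\to(-S,-T)$, which is allowed within the Hamiltonian of that paper, reverses all linear mass terms and leaves the rest unchanged.

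**Size of the linear term.** Take the channel $(0,m_N)$ with $m=0$. Set $t=m_N^2/M^2$, $\kappa=\operatorname{Re}o_+(VS^\dagger+3VT^\dagger)$ and $\Gamma_0=G^2M^5/192\pi^3$. The $c_1$ term of eq. (3.9) gives

$$
\frac{d\Gamma_{\rm lin}}{dx}=6\,\Gamma_0\,\kappa\sqrt t\;x^2\Big(1-\frac t{1-x}\Big)^2,\qquad 0<x<1-t .\tag{4.3}
$$

Its integral is $2\Gamma_0\kappa\sqrt t\,g(t)$, where $g(t)=1+9t-9t^2-t^3+6t(1+t)\ln t$ is the function familiar from the $\eta$ term.

Massless phase space replaces $g$ by 1. In tau decay, however, $g\simeq0.36$ for $m_N=0.5$ GeV and $g\simeq0.04$ for $m_N=1$ GeV. The effect peaks at $x=1-m_N/M$. It is absent in the region $x\approx1$ favoured in ref. [7].

### 4.2 Main Differences

Only channels with two heavy neutrinos remain. Consider $(m_N,m_N)$ with $s_0\equiv4m_N^2<(M-m)^2$. Here $\beta^2=1-s_0/s$, and the endpoint is $x_*=1-s_0/(2Mw)>x_0$.

**A complete test.** The combination $D=F_{IS}-F_{AP}$ measures decays in which the charged-lepton spin along $\hat z$ is reversed. From eq. (3.9) and $\phi_S+\phi_T=2\phi_V$,

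$$
\frac{Mw}{\beta}D=X\phi_Tn^T_++\phi_V\big(xn^V_+-2x_0\operatorname{Re}z^V\big)+\tfrac14\big[(c_1-c_3)x+(c_2-c_4)x_0\big].\tag{4.4}
$$

If $T=0$, the last term equals $m_N^2(xr^V_+-2x_0\operatorname{Re}y^V)$.

A Majorana neutrino has $T=0$, $r^V_+=-n^V_+$ and $y^V=-z^V$. Since $\phi_V-m_N^2=\beta^2s/3$, it gives

$$
D=\tfrac23\,\beta^3(1-x)\big(xn^V_+-2x_0\operatorname{Re}z^V\big).\tag{4.5}
$$

Conversely, suppose that a Dirac neutrino gives $D=\beta^3(1-x)(A_1x+A_0)$ for some constants $A_0,A_1$. Then $D/\beta$ is a polynomial in $s$ that vanishes at $s_0$.

The only pole in eq. (4.4) multiplies $n^T_+=|T_{LL}|^2+|T_{RR}|^2$, so $T=0$. At $s=s_0$ we have $\phi_V=m_N^2$. With $v_\omega=V_{\omega L}+V_{\omega R}$, eq. (4.4) becomes

$$
0=x_*\big(|v_L|^2+|v_R|^2\big)-2x_0\operatorname{Re}(v_Rv_L^*)\ \ge\ (x_*-x_0)\big(|v_L|^2+|v_R|^2\big).
$$

Hence $V\Omega=-V$, and the Dirac triple is itself an allowed Majorana triple. Together with Results 2 and 3, this proves the following.

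• **Result 4.** Let $n_0\ge2$, with one heavy species of mass $m_N<(M-m)/2$. A Dirac distribution can be reproduced by Majorana neutrinos if and only if its heavy-pair contribution has the form

$$
F_{IS}-F_{AP}=\beta^3(1-x)(A_1x+A_0).\tag{4.6}
$$

When it does, the Majorana model can be chosen to reproduce all radiative modes as well.

For any number of heavy species, a Dirac coupling $V_{LL}$ to a pair of the lightest one violates eq. (4.6) whenever that channel is open. The sets of Dirac and Majorana distributions therefore coincide if and only if the lightest heavy mass is at least $(M-m)/2$. This boundary is 52.6 MeV for $\mu\to e$, 836 MeV for $\tau\to\mu$ and 888 MeV for $\tau\to e$.

The assumption of distinct heavy masses is needed here, since two degenerate Majorana fields can form a Dirac field.

**A test without polarization.** In the same channel, define

$$
Q(s)=4Mw\,s\,\Phi_{IS}\ \propto\ \frac{s}{\beta\bar x}\frac{d\Gamma}{dx}.
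$$

This is a cubic polynomial in $s$, so the energy spectrum determines it for all $s$. Let $s_\pm=(M\pm m)^2$, $\Delta=M^2-m^2$ and $\Sigma=M^2+m^2$.

The general Majorana triple can be written as

$$
V_{\omega R}=-V_{\omega L}=\frac{a_\omega}{\sqrt2},\qquad S_{\omega R}=\frac{g_\omega+h_\omega}{\sqrt2},\qquad S_{\omega L}=\frac{g_\omega-h_\omega}{\sqrt2},\qquad T=0.
$$

Then $K_0=2m_Nah^\dagger$ and $K_1=0$, and eq. (3.9) gives

$$
\begin{aligned}
Q={}&\tfrac23\big[(\Delta^2-\Sigma s)(s+\tfrac12s_0)+2s(\Sigma-s)(s-s_0)\big]|a|^2-8Mm\,s(s-\tfrac32s_0)\operatorname{Re}(a_Ra_L^*)\\
&+s(s-s_0)\big[(\Sigma-s)|g|^2+4Mm\operatorname{Re}(g_Rg_L^*)\big]+s^2\big[(\Sigma-s)|h|^2+4Mm\operatorname{Re}(h_Rh_L^*)\big]\\
&+4m_Ns\operatorname{Re}\big[M(\Delta-s)\,o_+(ah^\dagger)+m(\Delta+s)\,d_+(ah^\dagger)\big].
\end{aligned}
$$

In terms of $a_\pm=(a_R\pm a_L)/\sqrt2$, and likewise for $g$ and $h$, this is a weighted sum of squares:

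$$
\begin{aligned}
Q=\sum_\pm\Big\{&(s_\pm-s)\Big[s(s-s_0)|g_\pm|^2+\big|s\,h_\pm\pm\sqrt{s_0s_\mp}\,a_\pm\big|^2\Big]\\
&+\tfrac23(s_\mp-s)(s_\pm+2s)(s-s_0)|a_\pm|^2\Big\}.
\end{aligned}\tag{4.7}
$$

We read off

$$
\begin{gathered}
Q(0)=\tfrac13\Delta^2s_0|a|^2,\qquad B\equiv-\frac{Q'''}{6}-\frac{4Q(0)}{\Delta^2s_0}=|g|^2+|h|^2,\\
Q(s_0)=\sum_\pm(s_\pm-s_0)\big|s_0h_\pm\pm\sqrt{s_0s_\mp}\,a_\pm\big|^2 .
\end{gathered}\tag{4.8}
$$

Now apply the triangle inequality to $\sqrt{Q(s_0)}$. Use $|h|^2\le B$, $s_-\le s_+$ and $(s_--s_0)s_+\le(s_+-s_0)s_-$.

• **Result 5.** For any couplings, the energy spectrum of an identical Majorana pair satisfies

$$
B\ge0,\qquad \sqrt{\frac{Q(s_0)}{s_+-s_0}}-\sqrt{\frac{3Q(0)}{s_+}}\ \le\ s_0\sqrt B .\tag{4.9}
$$

For $m=0$ this can be sharpened to a complete criterion. The reverse triangle inequality also applies, so the left side of the second inequality may be replaced by its absolute value. In that form, (4.9) is necessary and sufficient for a Dirac energy spectrum to have a Majorana counterpart.

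To see sufficiency, note that for $m=0$ any Dirac triple gives $Q(M^2)=0$, $Q(s_0)\ge0$ and $Q(0)=\frac13M^4s_0(n^V_++n^T_+)\ge0$. The cubic is thus fixed by $Q(0)$, $Q(s_0)$ and $B$. Set $a_-=g_-=h_-=0$ and choose $a_+\ge0$ to match $Q(0)$. Let $s_0h_+$ equal the left side of the second inequality in (4.9), and take $g_+^2=B-h_+^2\ge0$. All three numbers then agree.

As an example, valid for any $m$, a $V-A$ Dirac pair with $V_{LL}=1$ has

$$
Q(0)=\tfrac13\Delta^2s_0,\qquad B=0,\qquad Q(s_0)=s_0(\Delta^2-s_0^2).
$$

Eq. (4.9) would require $Q(s_0)\le s_0(\Delta^2-s_0s_-)$, which fails because $s_0<s_-$. No combination of Majorana operators in (2.1) can reproduce even the unpolarized spectrum of this pair.

**Relation to earlier results.** Massive neutrinos with arbitrary Lorentz structure were already treated in ref. [5]. We claim no priority for retaining the masses, and we have not compared eq. (3.9) with that paper term by term. The $(0,0)$ case of Result 3 is the theorem of ref. [3].

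It is well known that the diagonal vector and tensor currents of a Majorana field vanish. This underlies the scattering tests of refs. [8, 12, 13], which contain an analogue of $B\ge0$. The $P$-wave threshold law of Majorana pairs is also known [14], and ref. [9] compares the equal-mass spectra of individual operators.

The new results are the parameter count, the equivalence at nonzero heavy mass, the sufficiency of eq. (4.6), and the second inequality in (4.9). All of them allow arbitrary interference between operators.

## 5 Summary and Conclusions

We have written the fully polarized Michel distribution in a form that is exact in all masses, and counted its independent parameters. The exact phase space matters in the range highlighted in ref. [7]. For a 1 GeV neutrino in $\tau\to e$ decay, it reduces the integrated linear term by a factor of about 25 and removes it from the endpoint.

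With three light flavours, the emission of one heavy neutrino can reveal its mass and 17 coupling combinations. It cannot reveal the Dirac or Majorana nature without further input on the couplings, and radiative decays do not change this.

Heavy-pair production can exclude a non-degenerate Majorana neutrino, through eq. (4.6) or (4.9). No such decay measurement can exclude the unrestricted Dirac hypothesis.

Pair production induced by mixing alone is extremely small [7], so the tests are relevant when the sterile state has contact interactions of its own. An application to data will need QED corrections to eqs. (4.6) and (4.9) and a sensitivity study, neither of which is attempted here. We also leave open an explicit criterion for the channel with two different heavy masses.

## A Appendix: Charged-Lepton Spin Sums

The pair rest frame is reached by a boost along $\hat z$, which leaves the spin states unchanged. In this frame both charged leptons have momentum $p\hat z$, and their energies are $e,e'=(M^2-m^2\pm s)/(2\sqrt s)$. They satisfy

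$$
\begin{gathered}
\sqrt s\,p=Mw\bar x,\qquad \sqrt s\,Me'=Mw\,q_1,\qquad \sqrt s\,me=Mw\,q_2,\\
(e'\pm p)(e\pm p)=Mw(X\pm Y),\qquad (e'\mp p)(e\pm p)=Mw(x\mp\bar x),
\end{gathered}
$$

where $q_1=Mx-mx_0$ and $q_2=Mx_0-mx$.

For spin projections $\lambda/2$ and $\lambda'/2$, the spinors are $u_\omega=\sqrt{e+\omega\lambda p}\,\chi_\lambda$ and $u'_\epsilon=\sqrt{e'+\epsilon\lambda'p}\,\chi_{\lambda'}$. Symmetry about $\hat z$ leaves only

$$
R_{\lambda'\lambda}=\langle|\mathcal A_{\lambda'\lambda}|^2\rangle,\qquad C=\langle\mathcal A_{++}\mathcal A_{--}^*\rangle .
$$

Each is a sum over $\alpha=(\epsilon,\omega)$ and $\alpha'=(\epsilon',\omega')$ of a matrix element times one factor for each lepton:

| | matrix element | $\epsilon'=\epsilon$ | $\epsilon'\ne\epsilon$ | $\omega'=\omega$ | $\omega'\ne\omega$ |
|---|---|---|---|---|---|
| $R_{\lambda\lambda}$ | $W^0+\epsilon\epsilon'W^1$ | $e'+\epsilon\lambda p$ | $m$ | $e+\omega\lambda p$ | $M$ |
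| $R_{-\lambda,\lambda}$ | $2\epsilon\epsilon'W^1$ | $e'-\epsilon\lambda p$ | $m$ | $e+\omega\lambda p$ | $M$ |
| $C$ | $W^0-\epsilon\epsilon'W^1$ | $m$ | $e'+\epsilon p$ | $M$ | $e+\omega p$ |

Let $n^A_\omega$ and $r^A_\omega$ be the diagonal entries of $AA^\dagger$ and $A\Omega A^\dagger$, and let $Z=\phi_Sz^S-m_jm_k(y^S-y^T)$. Inserting eq. (3.6) gives

$$
\begin{aligned}
\frac{R_{\lambda\lambda}}{2Mw}={}&\sum_\omega\Big[2\phi_T(X+\omega\lambda Y)n^V_\omega+(x-\omega\lambda\bar x)(\phi_Sn^S_\omega+\phi_Tn^T_\omega-m_jm_kr^S_\omega)\Big]\\
&+2x_0\operatorname{Re}\big[2(\phi_T-\phi_V)z^V+\phi_Sz^S-m_jm_k(2y^V+y^S+y^T)\big]\\
&+\operatorname{Re}\big[q_1o_+(K_0+K_1)+q_2d_+(K_0-K_1)\big]\\
&-\lambda\bar x\operatorname{Re}\big[Mo_-(K_0+K_1)+m\,d_-(K_0-K_1)\big],\\[4pt]
\frac{R_{-\lambda,\lambda}}{4Mw}={}&\sum_\omega\Big[(x-\omega\lambda\bar x)(\phi_Vn^V_\omega+m_jm_kr^V_\omega)+\phi_T(X+\omega\lambda Y)n^T_\omega\Big]\\
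&-2x_0\operatorname{Re}\big[\phi_Vz^V+m_jm_k(y^V+y^T)\big]\\
&+\operatorname{Re}\big[q_1o_+(K_1)-q_2d_+(K_1)\big]+\lambda\bar x\operatorname{Re}\big[Mo_-(K_1)+m\,d_-(K_1)\big],\\[4pt]
\frac{C}{2Mw}={}&x_0\big[2(\phi_T-\phi_V)n^V_++\phi_Sn^S_+-\phi_Tn^T_+-m_jm_k(2r^V_++r^S_+)\big]\\
&+4\phi_T(X\operatorname{Re}z^V+iY\operatorname{Im}z^V)+2(x\operatorname{Re}Z-i\bar x\operatorname{Im}Z)\\
&+\operatorname{Re}\big[q_1d_+(K_0+K_1)+q_2o_+(K_0-K_1)\big]\\
&-i\bar x\operatorname{Im}\big[Md_-(K_0+K_1)+m\,o_-(K_0-K_1)\big].
\end{aligned}
$$

With the polarizations of section 2,

$$
\langle|\mathcal A|^2\rangle=\tfrac14\sum_{\lambda,\lambda'}(1+\lambda\mathcal P\cos\theta)(1+\lambda'\zeta_z)R_{\lambda'\lambda}+\tfrac12\mathcal P\sin\theta\operatorname{Re}\big[(\zeta_x+i\zeta_y)C\big].
$$

Comparing eq. (3.7) with eq. (2.3), we obtain

$$
(\Phi_{IS},\Phi_{AS},\Phi_{IP},\Phi_{AP})=\sum_{\lambda,\lambda'}(1,-\lambda,-\lambda',\lambda\lambda')\frac{R_{\lambda'\lambda}}{4Mw},\qquad \Phi_{T_1}-i\Phi_{T_2}=\frac{C}{2Mw}.
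$$

These are eqs. (3.9) and (3.10).

## B Appendix: Fierz Transformations

Ref. [7] uses the charge-changing operators

$$
(f^n_{\epsilon\omega})_{jk}\,[\bar\ell'_\epsilon\Gamma^nN_j][\bar N_k\Gamma_n\ell_\omega],\qquad \Gamma^{S,V,T}=1,\ \gamma^\mu,\ \sigma^{\mu\nu}/\sqrt2,
$$

where each $f$ is a coupling times two mixing-matrix elements. In two-component form the three structures are $1\otimes1$, $1\otimes1-\epsilon\omega\,\boldsymbol\sigma\otimes\boldsymbol\sigma$ and $2\,\boldsymbol\sigma\otimes\boldsymbol\sigma$.

Exchanging the anticommuting fields $N_j$ and $\ell$ maps

$$
1\otimes1\to-\tfrac12(1\otimes1+\boldsymbol\sigma\otimes\boldsymbol\sigma),\qquad
\boldsymbol\sigma\otimes\boldsymbol\sigma\to-\tfrac12(3\cdot1\otimes1-\boldsymbol\sigma\otimes\boldsymbol\sigma).
$$

For each $(j,k)$ this gives

$$
\begin{gathered}
V_{\omega\omega}=f^V_{\omega\omega},\qquad V_{\omega,-\omega}=-\tfrac12f^S_{\omega\omega},\qquad S_{\omega,-\omega}=-2f^V_{-\omega,\omega},\\
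S_{\omega\omega}=-\tfrac12\big(f^S_{-\omega,\omega}+6f^T_{-\omega,\omega}\big),\qquad T_{\omega\omega}=-\tfrac12\big(f^S_{-\omega,\omega}-2f^T_{-\omega,\omega}\big).
\end{gathered}\tag{B.1}
$$
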